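# Momentum projection of the Stefan-Boltzmann law and the Casimir effect in phase space for walls of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite energy-momentum tensor in phase space for a scalar field with Dirichlet walls of arbitrary Lipschitz shape, at any mass and temperature. Its momentum projection is integrable, and the energy carried by momenta above $R$ is asymptotic to $(\pi R)^{-1}$ times the pressure integrated over the walls. The localized form of this law determines the Casimir pressure along the walls, and hence the force on each body. We also obtain the surface correction to the Planck distribution in momentum space and closed formulas for parallel plates.

## I. Introduction

Since Wigner's work of 1932 [1], a quantum state can be described by a function of position and momentum whose two projections are the measurable distributions. Representing the kinematical groups through the star product leads to wave equations for amplitudes in phase space, among them a Klein-Gordon equation [2]. Temperature can be included by Thermo Field Dynamics (TFD), in which thermal averages are vacuum expectation values in a doubled Fock space [3].

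Amorim, da Cruz Filho, Santos and Ulhoa [4] combined these methods to study the Stefan-Boltzmann law and the Casimir effect [5] of a scalar field, modelling two plates by a compactified dimension. Their expressions are proportional to $\delta(p-p')$, so they are not finite functions at $p'=p$. They discussed the coordinate projection and left the momentum projection as an open question. The extensions to spin 1/2 [6] and to Galilean fields [7] contain the same factor, and in [6] the integration over coordinates is reported to diverge.

In this article we settle the question for the scalar field, in a much wider class of geometries. We build the tensor from the Wigner function of a single field and prove that the momentum projection $\mathcal E(p)$ of its energy component satisfies

$$\int_{|p|>R}\mathcal E(p)\,dp=\frac1{\pi R}\int_{\rm walls}P\,dS+o(R^{-1}),\tag{1}$$

where $P$ is the pressure. This holds for radiation in a cavity and for the Casimir interaction of any number of bodies. Edges and corners are allowed.

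Equation (1) is an analogue of Tan's contact relation [8]. Power-law tails caused by hard walls are known for non-relativistic gases in a one-dimensional box [9,10], and momentum distributions of billiard eigenfunctions were studied in [11]. The Fourier asymptotics that we use goes back to Agmon, Hörmander and Strichartz [12]; see [13] for a version for jump functions. Our Casimir subtraction and its reduction to boundary operators are those of [14], where the coordinate-space theory is developed. The frequency spectrum of the Casimir energy has also been studied, and is in general only a distribution [15]. To our knowledge, the phase-space tensor for general walls, its large-momentum law and the momentum-resolved surface term are new.

Section II relates the symplectic field to its Wigner function, and Section III gives the TFD correlators. In Section IV we define the tensor and derive its large-momentum limit. Section V treats the Stefan-Boltzmann law and the Casimir effect, and Section VI contains the conclusions.

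## II. Symplectic scalar field and its Wigner function

We take $d\ge3$ space dimensions, mass $m\ge0$ and $\hbar=c=k_B=1$. The symplectic field obeys $p^2\star\phi=m^2\phi$, and its Wigner function is $f_W=\phi\star\phi^*$ [2].

The star product is the operator product written in Weyl symbols. Thus $\phi$ is the symbol of an operator $\sum_a|\psi_a\rangle\langle e_a|$, where $\{e_a\}$ is a fixed orthonormal basis (compare [16]). The operator $p^\mu\star$ acts only on the $\psi_a$, so each of them is an ordinary Klein-Gordon field, and $f_W$ is the symbol of $\sum_a|\psi_a\rangle\langle\psi_a|$. Quantizing every $\psi_a$ produces infinitely many copies of the theory. The factor $\delta(p-p')$ of [4] expresses this multiplicity: the substitution $\phi=e^{-2ip\cdot q}\Psi$ removes $p$ from the field equation.

We keep one neutral copy $\psi$; a charged field doubles all results. Our states are static, and we integrate over $p^0$, which sets the two times equal. From now on $q,p\in\mathbb R^d$. The Wigner function of a kernel $A(x,x')$ is

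$$W[A](q,p)=\int\frac{dy}{(2\pi)^d}\,e^{-ip\cdot y}A\Big(q+\frac y2,\,q-\frac y2\Big).$$

For $u,v\in L^2$, the function $W[u\otimes\bar v]$ is continuous and bounded by $\pi^{-d}\|u\|\|v\|$. With $\hat u(p)=\int e^{-ip\cdot x}u\,dx$, we have

$$\int W\,dp=u\bar v,\qquad \int e^{-iK\cdot q}\,W\,dq=\frac{\hat u(p+K/2)\,\overline{\hat v(p-K/2)}}{(2\pi)^d}.\tag{2}$$

These identities hold for Schwartz functions. Their right-hand sides are continuous maps from $L^2\times L^2$ to $L^1$, and we use them to define the projections in general. The momentum projection is the case $K=0$.

## III. Thermo Field Dynamics with walls

Let $H$ be $-\Delta$ with Dirichlet conditions on the walls, and let $\omega=(H+m^2)^{1/2}$. The Bogoliubov transformation [3] gives each mode the occupation $f_B(\omega)=(e^{\beta\omega}-1)^{-1}$, where $\beta=1/T$. At imaginary time separation $0<\tau<\beta$, the correlator of the non-tilde field is

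$$C(\tau)=\frac{e^{-\omega\tau}+2f_B(\omega)\cosh\omega\tau}{2\omega}=\int_\xi e^{i\xi\tau}\,(H+m^2+\xi^2)^{-1}.\tag{3}$$

Here $\int_\xi$ means $T\sum_{\xi\in2\pi T\mathbb Z}$ if $T>0$, and $\int d\xi/2\pi$ if $T=0$. The massless term $\xi=0$ is finite on test functions because $d\geq3$.

We need the equal-time correlators $C=\langle\psi\psi\rangle$ and $\Pi=\langle\dot\psi\dot\psi\rangle$. They are the limits of $C(\tau)$ and $C''(\tau)$ as $\tau\to0$, taken after a subtraction. For thermal radiation we subtract the $T=0$ value, which leaves

$$C=f_B(\omega)/\omega,\qquad \Pi=\omega f_B(\omega).\tag{4}$$

The Casimir subtraction is given in Section V B.

## IV. Energy-momentum tensor and its large-momentum limit

The canonical tensor written with star products is

$$\tfrac12\,(p^\mu\star f_W\star p^\nu+p^\nu\star f_W\star p^\mu)-\tfrac12g^{\mu\nu}\,(p_\lambda\star f_W\star p^\lambda-m^2f_W).$$

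Left and right multiplication by $p^\mu$ differentiate the two fields. For symmetrized correlators, integration over $p^0$ gives $\mathcal T^{0i}=0$ and

$$\begin{aligned}\mathcal T^{00}&=\tfrac12W[\Pi+m^2C+\nabla\!\cdot\!\nabla'C],\\ \mathcal T^{ij}&=\tfrac12W[(\partial_i\partial_j'+\partial_j\partial_i')C]+\tfrac12\delta^{ij}\,W[\Pi-m^2C-\nabla\!\cdot\!\nabla'C].\end{aligned}\tag{5}$$

The coordinate projection of (5) is the usual stress tensor. We write $\mathcal E(p)=\int\mathcal T^{00}dq$.

### A. Admissible correlators

Let the walls form a compact Lipschitz surface $\Sigma$. Its unit normal $n$ exists almost everywhere, and the area of $\Sigma$ inside any ball of radius $r$ is $\lesssim r^{d-1}$. The symbol $\lesssim$ hides constants that depend only on the geometry and on fixed test functions.

Consider functions on $\mathbb R^d$ such that

$$\nabla u\in L^2,\qquad-\Delta u=g+\sigma\,\delta_\Sigma,\qquad g\in L^2(\mathbb R^d),\quad\sigma\in L^2(\Sigma).$$

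The density $\sigma$ is the jump of the normal derivative. If $u$ vanishes on one side and $n$ points into that side, then $\sigma=\partial_nu$. For $\kappa\ge0$ put

$$\|u\|_*=(1+\kappa)\|\nabla u\|+\kappa\|u\|+\|g\|+\|\sigma\|,$$

omitting the second term when $\kappa=0$. We call the correlators *admissible* if

$$C=\sum_rc_r\,u_r\otimes\bar v_r,\qquad\Pi=\sum_r\eta_rc_r\,u_r\otimes\bar v_r,\qquad\sum_r|c_r|\,\|u_r\|_*\|v_r\|_*<\infty,\tag{6}$$

where the $r$-th norms use some $\kappa_r\geq\max(m,|\eta_r|^{1/2})$. The sum may include an integral.

By Section II, the tensor is then bounded and continuous, and both of its projections are integrable. If $\sigma_r,\sigma_r'$ are the densities of $u_r,v_r$, we define

$$P(z)=\tfrac12\sum_rc_r\,\sigma_r(z)\overline{\sigma_r'(z)}\ \in L^1(\Sigma).\tag{7}$$

In our applications this is $\frac12\langle(\partial_n\psi)^2\rangle$, the pressure on a Dirichlet wall.

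### B. Fourier transforms of wall densities

Let $\hat\sigma(p)=\int_\Sigma e^{-ip\cdot z}\sigma\,dS$. For a Schwartz function $b$ with inverse Fourier transform $\check b$, set

$$I_R(b)=\frac1R\int\frac{dp}{(2\pi)^d}\,b(p/R)\,\hat\sigma\,\overline{\hat\sigma'}=R^{d-1}\iint\check b\big(R(z'-z)\big)\,\sigma(z)\overline{\sigma'(z')}\,dS\,dS'.$$

The area bound gives $R^{d-1}\int|\check b(R(z'-z))|\,dS'\lesssim1$, and likewise with $z$ and $z'$ exchanged. By Schur's test, $|I_R(b)|\lesssim\|\sigma\|\|\sigma'\|$ uniformly in $R$.

Suppose first that the densities are continuous. Almost every $z$ is a point of differentiability of the local graph and a Lebesgue point of its area element. At such a point the rescaled $z'$ integral tends to an integral over the tangent plane, and

$$\int_{n^\perp}\check b=\frac1{2\pi}\int_{\mathbb R}b(sn)\,ds.$$

Dominated convergence, followed by approximation in $L^2(\Sigma)$, gives for all densities

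$$I_R(b)\longrightarrow\frac1{2\pi}\int_\Sigma dS\,\sigma\overline{\sigma'}\int_{\mathbb R}b(sn)\,ds.\tag{8}$$

A Gaussian $b$ shows that $\int_{|p|<R}|\hat\sigma|^2dp\lesssim R\|\sigma\|^2$. Summing over dyadic shells, we obtain

$$R\int_{|p|>R}\frac{|\hat\sigma|^2}{p^2}\,dp\lesssim\|\sigma\|^2.\tag{9}$$

For $\sigma'=\sigma$, Eq. (8) is vague convergence of positive measures, and the limit gives no mass to spheres. Let $\hat p=p/|p|$, and let $\alpha$ be even and continuous on the unit sphere. We may then use $b=|p|^{-2}\alpha(\hat p)\mathbf 1_{|p|>1}$, because by (9) the region $|p|>L$ contributes $O(1/L)$ uniformly in $R$. Polarization yields

$$R\int_{|p|>R}\frac{dp}{(2\pi)^d}\,\frac{\alpha(\hat p)}{p^2}\,\hat\sigma\,\overline{\hat\sigma'}\longrightarrow\frac1\pi\int_\Sigma\alpha(n)\,\sigma\overline{\sigma'}\,dS.\tag{10}$$

### C. The wall law

Take one term of (6) and a wave vector $K$, and let $R\ge\max(1,|K|)$. We insert

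$$\widehat{\partial_iu}(p)=\frac{ip_i}{p^2}\,\big(\hat\sigma(p)+\hat g(p)\big)$$

into (2). On $|p|>R$ the following facts hold.

1. We have $(p\pm K/2)_i/|p\pm K/2|^2=p_i/p^2+O(|K|/p^2)$. By (9), the error does not affect the limit.
2. The shifts in $\hat\sigma$ and $\hat\sigma'$ replace $\sigma\overline{\sigma'}$ by $e^{-iK\cdot z}\sigma\overline{\sigma'}$ in (10).
3. We have $R\int_{|p|>R/2}|\hat g|^2p^{-2}dp\lesssim\|g\|^2/R$. By (9) and the Cauchy-Schwarz inequality, all terms containing $\hat g$ vanish in the limit.
4. We have $R\kappa^2\int_{|p|>R/2}|\hat u|^2dp\lesssim\kappa^2\|\nabla u\|^2/R$, so the terms $\Pi$ and $m^2C$ also vanish in the limit.

Therefore

$$R\int_{|p|>R}dp\,\alpha(\hat p)\int dq\,e^{-iK\cdot q}\,W[\partial_iu\otimes\partial_j\bar v]\longrightarrow\frac1\pi\int_\Sigma e^{-iK\cdot z}\alpha(n)\,n_in_j\,\sigma\overline{\sigma'}\,dS.$$

The same estimates bound the contribution of this term to (5), so weighted and integrated, by a constant times $|c_r|\|u_r\|_*\|v_r\|_*$. For $1\le R<|K|$, Plancherel's theorem gives the same bound multiplied by $|K|$. By dominated convergence we can sum over $r$ and superpose wave vectors. This proves the following statement.

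**Result 1.** *Let the correlators be admissible and let $\alpha$ be even and continuous. Let $\chi(q)=\int e^{-iK\cdot q}d\mu(K)$ with $\int(1+|K|)\,d|\mu|<\infty$; this includes $\chi=1$ and all $\chi\in C_c^\infty$. Then*

$$\lim_{R\to\infty}\pi R\int_{|p|>R}dp\,\alpha(\hat p)\int dq\,\chi(q)\,\mathcal T^{\mu\nu}(q,p)=\int_\Sigma\chi\,\alpha(n)\,P\,\Theta^{\mu\nu}\,dS,\tag{11}$$

*where $\Theta^{00}=1$, $\Theta^{0i}=0$ and $\Theta^{ij}=2n_in_j-\delta_{ij}$.*

At large momentum the tensor thus concentrates on the walls, with momentum along the normal and weight equal to the local pressure. Equation (1) is the case $\chi=\alpha=1$.

## V. Applications

We must now show that the physical correlators are admissible. We use a theorem of Nečas [17, Theorem 4.24]: if $U$ is a bounded Lipschitz domain, $u\in H_0^1(U)$ and $\Delta u\in L^2(U)$, then

$$\|\partial_nu\|_{L^2(\partial U)}\lesssim\|u\|_{H^1(U)}+\|\Delta u\|_{L^2(U)}.\tag{12}$$

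### A. Stefan-Boltzmann law

Without walls, Eqs. (4) and (5) give $\mathcal T^{00}=(2\pi)^{-d}\omega_pf_B(\omega_p)$, with $\omega_p^2=p^2+m^2$. The momentum projection per unit volume is the Planck distribution. For $d=3$ and $m=0$, the coordinate projection is $\pi^2T^4/30$.

Now let $\Omega$ be a bounded Lipschitz cavity. Let $u_j$ be its real normalized Dirichlet eigenfunctions, extended by zero, with eigenvalues $\lambda_j$ and $\omega_j^2=\lambda_j+m^2$. Equation (4) has the form (6) with $v_j=u_j$, $c_j=f_B(\omega_j)/\omega_j$ and $\eta_j=\kappa_j^2=\omega_j^2$.

By (12), $\|u_j\|_*$ grows at most polynomially in $\omega_j$. The coefficients $c_j$ decay exponentially in $\omega_j$, and $\lambda_j\gtrsim j^{2/d}$. So the correlators are admissible, and Result 1 holds with

$$P=\sum_j\frac{f_B(\omega_j)}{2\omega_j}\,(\partial_nu_j)^2.$$

No $\partial_nu_j$ vanishes identically, since otherwise $u_j$ would be a compactly supported eigenfunction on $\mathbb R^d$. Hence the tail (1) is strictly positive in every cavity at every $T>0$.

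Suppose that $m=0$ and that $\Omega$ is convex and circumscribed about a ball of radius $r$ centred at the origin. This means that $z\cdot n=r$ almost everywhere, as for a ball, a cube or a simplex. Rellich's identity [18] is $\int(z\cdot n)(\partial_nu_j)^2dS=2\lambda_j$. It gives $\int P\,dS=U/r$, where $U=\int\mathcal E\,dp$ is the thermal energy. Thus

$$\frac1U\int_{|p|>R}\mathcal E\,dp\sim\frac1{\pi rR},\tag{13}$$

with a coefficient that does not depend on the temperature.

**The surface term.** We next describe momenta of order $T$, for $m=0$ and any Lipschitz cavity. The method adapts the Brownian-motion treatment of the heat trace [19], whose two-term expansion on Lipschitz domains is due to Brown [20].

Rescale so that $\beta=1$ and the cavity is $\Omega_T=T\Omega$. By Poisson summation,

$$\rho(t):=\frac1{\sqrt{\pi t}}\sum_{l\ge1}e^{-l^2/4t}=\Big(\sum_{\xi\in2\pi\mathbb Z}-\int\frac{d\xi}{2\pi}\Big)e^{-\xi^2t}.$$

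This function is bounded, vanishes at $t=0$, and obeys $|\rho'(t)|\lesssim(1+t)^{-3/2}$. The Laplace transforms of $\rho$ and $\rho'$ at $\omega^2$ are $f_B/\omega$ and $\omega f_B$. Hence

$$(2\pi)^d\mathcal E(p)=\frac12\int_0^\infty(\rho'+p^2\rho)\sum_je^{-t\lambda_j}|\hat u_j(p)|^2\,dt.$$

Start a Brownian motion with generator $\Delta$ at $x$. Let $\tau$ be its exit time from $\Omega_T$ and $Y$ its displacement at that time. The strong Markov property gives

$$\sum_je^{-t\lambda_j}|\hat u_j|^2=|\Omega_T|\,e^{-tp^2}-\int_{\Omega_T}dx\;\mathbb E_x\big[e^{ip\cdot Y-(t-\tau)p^2};\ \tau\le t\big].$$

For $p\neq0$ we obtain the exact formula

$$(2\pi)^d\mathcal E(p)=|\Omega_T|\,|p|f_B(|p|)-\int_{\Omega_T}dx\;\mathbb E_x\big[e^{ip\cdot Y}\Phi(\tau,p)\big],\tag{14}$$

where, with an integration by parts,

$$\Phi=\frac12\int_\tau^\infty(\rho'+p^2\rho)\,e^{-(t-\tau)p^2}dt=\frac{\rho(\tau)}2+\int_\tau^\infty\rho'\,e^{-(t-\tau)p^2}dt.$$

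Test (14) against a Schwartz function $b$, which can be taken even because $\mathcal E$ is even. The function $F(\tau,y)=(2\pi)^{-d}\int b\,e^{ip\cdot y}\Phi\,dp$ is continuous. Since $\int|b|e^{-sp^2}dp\lesssim(1+s)^{-3/2}$, it satisfies

$$|F(\tau,y)|\lesssim(1+|y|)^{-2}+(1+\tau)^{-3/2}.$$

Let $\delta$ be the distance from $x$ to the wall. Then $|Y|\ge\delta$, and $\tau$ is at least the exit time from a ball of radius $\delta$. That time is distributed as $\delta^2\tau_1$, with $\mathbb E\,\tau_1^{-3/2}<\infty$. So $|\mathbb E_xF(\tau,Y)|\lesssim(1+\delta)^{-2}$. The layer $\delta<L$ has volume $\lesssim T^{d-1}L$, and therefore the region $\delta>L$ contributes $O(T^{d-1}/L)$.

In the layer, use a partition of unity and charts in which $\Omega=\{x_d<\Gamma(w)\}$. Write $x=T(w,\Gamma(w))-he_d$, so that $dx=T^{d-1}dw\,dh$.

Where $\Gamma$ is differentiable, the wall seen from $x$ converges locally uniformly to a plane at distance $s=hn_d$. Brownian motion crosses a plane immediately after touching it. Thus $(\tau,Y)$ converges almost surely to the exit data for the half-space. Since $dw\,dh=dS\,ds$, dominated convergence gives

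$$T^{1-d}\int_{\Omega_T}\mathbb E_xF\,dx\longrightarrow\int_{\partial\Omega}dS\int_0^\infty ds\;\mathbb E^{\rm half}_sF.$$

To evaluate the limit, replace $\rho(t)$ by $\rho(t+\varepsilon)$. The bounds on $F$ hold uniformly in $\varepsilon$. For a single exponential $e^{-\xi^2t}$ we have

$$\Phi=\frac{p^2-\xi^2}{2(p^2+\xi^2)}\,e^{-\xi^2\tau},\qquad\mathbb E_s^{\rm half}\,e^{ip\cdot Y-\xi^2\tau}=e^{-(k-ip_n)s},$$

where $k=(\xi^2+p_\parallel^2)^{1/2}$, and $p_n,p_\parallel$ are the normal and tangential parts of $p$. The $s$ integral has even part $k/(p^2+\xi^2)$. The factor $e^{-\varepsilon\xi^2}$ and the local integrability of $1/|p_\parallel|$ justify exchanging the integrals. We are led to

$$\epsilon_{\rm wall}(p,n)=-\frac1{2(2\pi)^d}\sum_{l\in\mathbb Z}\Big[J(2\pi l)-\int_{|\xi-2\pi l|<\pi}J(\xi)\,\frac{d\xi}{2\pi}\Big],\qquad J(\xi)=\frac{k\,(p^2-\xi^2)}{(p^2+\xi^2)^2}.\tag{15}$$

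Because $|J'|\lesssim(p^2+\xi^2)^{-1}$, this series converges absolutely and is $O(1/|p|)$. The same bound holds uniformly with the factor $e^{-\varepsilon\xi^2}$ inserted, which justifies $\varepsilon\to0$. Restoring the units gives the Stefan-Boltzmann law in momentum space.

**Result 2.** *For a massless field in a bounded Lipschitz cavity and every Schwartz function $b$, as $T\to\infty$,*

$$\int b(p/T)\,\mathcal E(p)\,dp=T^{d+1}|\Omega|\int\frac{dp}{(2\pi)^d}\frac{b(p)\,|p|}{e^{|p|}-1}+T^d\int_{\partial\Omega}dS\int dp\;b(p)\,\epsilon_{\rm wall}(p,n)+o(T^d).$$

As a check, take $d=3$ and integrate (15) over $p_n$ with the regulator in place, and then over $p_\parallel$. This gives $-\zeta(3)/4\pi$, the familiar Dirichlet surface coefficient.

### B. Casimir effect at zero and finite temperature

Consider $N\ge2$ disjoint bodies, each the closure of a Lipschitz open set with compact boundary $\Sigma_i$. One of them may be unbounded and enclose the others. Let $\Sigma=\bigcup_i\Sigma_i$, and let $a>0$ be the smallest distance between two of the surfaces.

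For $\kappa^2=\xi^2+m^2$, let $G_X$ be the inverse of $-\Delta+\kappa^2$ with Dirichlet conditions on $X$, and let $G$ be the free Green operator. Following [14], we remove the contributions of the isolated bodies by using

$$\overline G=G_\Sigma-\sum_iG_{\Sigma_i}+(N-1)G$$

in Eq. (3).

We work with the norm $\|u\|_\kappa^2=\|\nabla u\|^2+\kappa^2\|u\|^2$. By Sobolev's inequality, it controls local $H^1$ norms uniformly in $\kappa\ge0$. The trace map $\gamma$ is onto $H^{1/2}(\Sigma)$. Hence $S=\gamma G\gamma^*$ is a positive isomorphism from $H^{-1/2}$ to $H^{1/2}$, and $G\gamma^*S^{-1}\gamma$ is the orthogonal projection onto $(\ker\gamma)^\perp$. It follows that

$$G_\Sigma=G-G\gamma^*S^{-1}\gamma G.$$

Split $S=S_0+V$, where $S_0$ contains the diagonal blocks, one for each body. Then

$$\overline G=G\gamma^*M\gamma G,\qquad M=S_0^{-1}-S^{-1}=S^{-1}VS_0^{-1}.\tag{16}$$

**Admissibility.** For $h\in C_c^\infty$, put $\sigma=S^{-1}\gamma h$ and $u=G\gamma^*\sigma$. Then $\|u\|_\kappa\le\|h\|_\kappa$ and $-\Delta u=-\kappa^2u+\sigma\delta_\Sigma$.

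The function $u-h$ vanishes on $\Sigma$, and $\sigma$ is the jump of its normal derivative. Multiply it by a fixed cutoff equal to one near $\Sigma$, and apply (12) on each side. We get

$$\|u\|_*\lesssim(1+\kappa)^2\|h\|_{H^2}.\tag{17}$$

The same argument, applied to each body, gives (17) for $v=G\gamma^*S_0^{-1}\gamma h$.

Choose smooth cutoffs $\chi_i$, equal to one near $\Sigma_i$ and supported within distance $a/4$ of it. The kernel of $V$ is the restriction to $\Sigma\times\Sigma$ of

$$\sum_{i\ne j}\chi_i(x)\,G(x-x')\,\chi_j(x').$$

This function is smooth and compactly supported, and each of its derivatives is $O(e^{-\kappa a/4})$. Expand it in a Fourier series on a large cube. Multiplying the plane waves by a fixed cutoff, we can write it as $\sum c_{ll'}\,h_l\otimes\bar h_{l'}$, with

$$\sum_{l,l'}|c_{ll'}|\,\|h_l\|_{H^2}\|h_{l'}\|_{H^2}\lesssim e^{-\kappa a/4}.$$

Equations (16) and (17) now give

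$$\overline G=\sum c_{ll'}\,u_l\otimes\bar v_{l'},\qquad\sum|c_{ll'}|\,\|u_l\|_*\|v_{l'}\|_*\lesssim(1+\kappa)^4e^{-\kappa a/4}.\tag{18}$$

In particular, $M$ is of trace class on $L^2(\Sigma)$. The exponential bound allows $\tau\to0$ in (3), with

$$C=\int_\xi\overline G,\qquad\Pi=-\int_\xi\xi^2\,\overline G.$$

These correlators are admissible, with $r=(\xi,l,l')$ and $\eta_r=-\xi^2$. Equations (5) and (7) become

$$\mathcal E(p)=\frac1{2(2\pi)^d}\int_\xi\frac{p^2+m^2-\xi^2}{(p^2+m^2+\xi^2)^2}\iint e^{-ip\cdot(z-z')}M(z,z')\,dS\,dS',\tag{19}$$

$$P(z)=\frac12\int_\xi M(z,z).\tag{20}$$

**The pressure.** Near $\Sigma_i\times\Sigma_i$, the kernel of $\overline G$ differs from that of $G_\Sigma-G_{\Sigma_i}$ by a smooth function. The latter kernel vanishes when either point is inside body $i$. Hence the block $M_{ii}$ equals $\partial_n\partial_n'(G_\Sigma-G_{\Sigma_i})$, taken from outside the body.

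So (20) is the normal stress on body $i$ minus its value for the isolated body, which is the Casimir pressure. With $n$ pointing into the body, the force is $\mathbf F_i=\int_{\Sigma_i}P\,n\,dS$.

To find the sign of $P$, iterate (16):

$$M=S_0^{-1}VS_0^{-1}-S_0^{-1}VS^{-1}VS_0^{-1}.$$

The first term has no diagonal blocks. Since $S^{-1}>0$, every $M_{ii}$ is negative semidefinite. It is not zero, because the kernel of $V$ is strictly positive between different bodies. Thus $P\le0$ almost everywhere and $\int_{\Sigma_i}P\,dS<0$. Combining this with Result 1 gives the Casimir effect in phase space.

**Result 3.** *For any such configuration, any $m\ge0$ and any $T\ge0$, the Casimir tensor (5) is a bounded continuous function on phase space. The momentum projection of its energy component is the integrable function (19). Equation (11) holds with the Casimir pressure (20), and the coefficient in (1) is strictly negative. In the sense of distributions in $q$,*

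$$\pi R\int_{|p|>R}\mathcal T^{00}(q,p)\,dp\longrightarrow P\,\delta_\Sigma.$$

*The large-momentum part of the energy distribution therefore determines the pressure almost everywhere, and with it every force $\mathbf F_i$.*

The momentum projection alone already bounds the forces. For a unit vector $\mathbf e$, take $\chi=1$ and $\alpha=|\hat p\cdot\mathbf e|$ in (11). Since $P\leq0$,

$$\sum_i|\mathbf F_i\cdot\mathbf e|\le-\lim_{R\to\infty}\pi R\int_{|p|>R}|\hat p\cdot\mathbf e|\,\mathcal E(p)\,dp.\tag{21}$$

### C. Parallel plates

Plates at $q_d=0$ and $q_d=a$ are not compact, so we treat them directly, per unit area. Put $k^2=\xi^2+m^2+p_\parallel^2$. The transverse Green function is $e^{-k|q_d|}/2k$, and (16) becomes

$$M=\frac{2k}{e^{2ka}-1}\begin{pmatrix}-1&e^{ka}\\e^{ka}&-1\end{pmatrix}.$$

For $p_\parallel\ne0$, the identity $|z+y/2|+|z-y/2|=\max(2|z|,|y|)$ gives the Wigner function of this Green function:

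$$w(z)=\frac{e^{-2k|z|}}{4\pi k\,(k^2+p_d^2)}\Big[\cos2p_dz+\frac{k}{p_d}\sin2p_d|z|\Big].$$

Define

$$\mathcal W=\frac{2k}{e^{2ka}-1}\Big[2e^{ka}\cos(p_da)\,w\big(q_d-\tfrac a2\big)-w(q_d)-w(q_d-a)\Big].$$

Under the Wigner transform, $\partial_d\partial_d'$ acts as $p_d^2+\frac14\partial_{q_d}^2$. The energy and pressure in phase space are therefore

$$\mathcal T^{00}=\int_\xi\frac{\big(p^2+m^2-\xi^2+\frac14\partial_{q_d}^2\big)\mathcal W}{2(2\pi)^{d-1}},\qquad\mathcal T^{dd}=\int_\xi\frac{\big(p_d^2-k^2+\frac14\partial_{q_d}^2\big)\mathcal W}{2(2\pi)^{d-1}}.$$

Between the plates, the coordinate projection of $\mathcal T^{dd}$ is

$$P=-\int_\xi\int\frac{dp_\parallel}{(2\pi)^{d-1}}\,\frac{k}{e^{2ka}-1}.$$

This is the standard pressure, which also follows from a compactification of circumference $2a$ as used in [4]. For $d=3$ and $m=0$ it equals $-\pi^2/480a^4$ at $T=0$, and is asymptotic to $-\zeta(3)T/8\pi a^3$ at high temperature.

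The momentum projection is

$$\mathcal E(p)=\frac1{(2\pi)^d}\int_\xi\frac{p^2+m^2-\xi^2}{(p^2+m^2+\xi^2)^2}\;\frac{2k\,(e^{ka}\cos p_da-1)}{e^{2ka}-1}.\tag{22}$$

For fixed $\xi$ and $p_\parallel$, the cosine contributes $O(R^{-2})$ to the $p_d$ integral over $|p|>R$. Also $R\int_{|p|>R}dp_d/p^2\le4$ uniformly in $p_\parallel$, so dominated convergence applies. We find

$$\int_{|p|>R}\mathcal E\,dp\sim\frac{2P}{\pi R},$$

which is (1) with two walls. Inserting the weight $|\hat p_d|$ does not change this limit, so the plates give equality in (21).

## VI. Conclusions

Once the symplectic field is reduced to a single copy, the thermal and Casimir tensors for compact Lipschitz walls are finite functions on phase space with two integrable projections. This answers the question left in [4]. The momentum projection requires no new thermal energy scale. In the bulk it is the Planck distribution, and walls add the surface term (15) and a power-law tail whose coefficient is the pressure. The tail is positive for radiation in a cavity and negative for the Casimir interaction, whatever the shapes, mass and temperature.

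The proofs cover free scalar fields with Dirichlet walls, and the limit in (11) is taken at fixed temperature. Other boundary conditions and the Dirac field of [6] are not treated here.
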